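\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\begin{document}

\title{On rational and Enriques surfaces uniformized by the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which classes of the Enriques classification contain the quotient of the complex
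$2$-ball by a torsion-free lattice. In particular, we construct infinitely many complex hyperbolic
manifolds of finite volume which are rational, one of them of the least possible volume, and
infinitely many which are birational to Enriques surfaces. The toroidal compactifications of
these rational and Enriques examples are singular.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the birational geometry of \emph{complex hyperbolic surfaces}.
By this we mean manifolds $U=\BB/\Gamma$, where $\BB\subset\CC^2$ is the unit ball and
$\Gamma\subset\PU(2,1)$ is a torsion-free lattice. Such a surface is quasi-projective, and it is
of general type as soon as it is compact. Once cusps are allowed, almost anything can happen:

\begin{thm}\label{thm0}
There are complex hyperbolic surfaces birational to surfaces of each of the following classes:
rational, ruled over an elliptic curve, Enriques, K3, abelian, bielliptic, properly elliptic, and of
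general type. None is birational to a ruled surface over a curve of genus at least two.
\end{thm}

For lattices which may contain torsion, the occurrence of all classes of the Enriques classification
is known as the weak form of Holzapfel's conjecture. It was established by Kasparian and Kotzev
\cite{KK}. The torsion-free case is much more restrictive. Abelian examples go back to Hirzebruch
\cite{Hi} and Holzapfel \cite{Ho2}, bielliptic ones are due to Di Cerbo and Stover \cite{DS1,DS2},
and properly elliptic ones arise from elliptic modular surfaces (see Livn\'e \cite{Li} and
Momot \cite{Mo}). In dimension at least four, on the other hand, all smooth toroidal compactifications
of ball quotients are of general type by work of Bakker and Tsimerman \cite{BT}.
We supply examples for the other four classes, our main interest lying in the rational and the
Enriques case.

Recall that the volume of $U$ is $8\pi^2e(U)/3$, where the Euler number $e(U)$ is a positive integer.
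Our second result controls this invariant.

\begin{thm}\label{thm1}
Let $n\geq 1$. There is a complex hyperbolic surface $U$ with $e(U)=n$ which is
\begin{enumerate}
\item[(a)] rational, if $3\mid n$ or $n=a^2+ab+b^2$ for some $a,b\in\ZZ$;
\item[(b)] birational to an Enriques surface, if $3\mid n$;
\item[(c)] birational to a ruled surface over an elliptic curve, if $3\mid n$;
\item[(d)] birational to a K3 surface, for any $n$.
\end{enumerate}
\end{thm}

Thus the least possible volume is attained by a rational surface. The smallest rational and Enriques
examples that we obtain both have four cusps; they are described in \S\ref{ss:explicit}.

We should state plainly what is not achieved here. Much of the literature, notably \cite{DS1,DS2},
imposes the further condition that all parabolic elements of $\Gamma$ be unipotent, so that $U$ has a
smooth toroidal compactification. Our rational and Enriques examples do not satisfy this condition, and
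we do not decide whether there are any which do. We only show that they would have $e(U)\geq 13$, and that
they cannot come from any subgroup of the Eisenstein--Picard modular group, congruence or not
(Propositions \ref{prop:13} and \ref{prop:picard}).

Like the surfaces of \cite{KK} and \cite{DS1}, ours are finite quotients of blown-up abelian surfaces.
The point is to find groups with enough fixed points to change the birational type, all of which
lie on the boundary. Section \ref{s:prelim} collects the basic facts and gives a criterion for this.
Section \ref{s:arr} reviews the arrangements of Hirzebruch and Holzapfel and locates suitable
torsion points on them. Both theorems are proved in Section \ref{s:quot}. The final section
takes a closer look at the cusps.

\medskip
\noindent
\emph{Convention:} We work over $\CC$, and the ball has holomorphic sectional curvature $-1$.
Automorphisms of abelian surfaces are not required to fix the origin.

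\section{Preliminaries}\label{s:prelim}

\subsection{Compactifications}\label{ss:comp}

Let $U=\BB/\Gamma$ be a complex hyperbolic surface. Adding one point for each end, called a cusp,
gives a normal projective surface $U^*$ (see \cite{BB,Mok}). By the Riemann extension theorem, $U^*$ is
the only normal compactification of $U$ by finitely many points. The birational type of $U$ is by
definition that of $U^*$.

We say that $U$ has \emph{unipotent cusps} if all parabolic elements of $\Gamma$ are unipotent. This can
always be arranged by passing to a normal subgroup of finite index. In this case the stabiliser of a cusp
is a lattice in the Heisenberg group, and the minimal resolution $X$ of $U^*$ is the smooth toroidal
compactification. Its boundary $D=X\setminus U$ is a disjoint union of smooth elliptic curves, and a small
loop around a component generates the centre of the corresponding stabiliser. Moreover, $K_X+D$ is nef, and
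\begin{equation}\label{eq:prop}
(K_X+D)^2=3\,e(X\setminus D)
\end{equation}
(see \cite{Hi,DS2}). We shall use the following converse.

\begin{thm}[\cite{Ko,TY}]\label{thm:unif}
Let $X$ be a smooth projective surface and $D\subset X$ a disjoint union of smooth elliptic curves.
Assume that $K_X+D$ is nef and big, and that it has positive degree on every irreducible curve not contained in $D$.
If \eqref{eq:prop} holds, then $X\setminus D$ is a complex hyperbolic surface.
\end{thm}

\subsection{Arrangements on abelian surfaces}

Distinct elliptic curves on an abelian surface meet transversally, if at all.

\begin{defi}
A \emph{$4$-arrangement} on an abelian surface $A$ is a finite union $C$ of elliptic curves such that the
singular locus $\Sigma$ of $C$ is non-empty, and each point of $\Sigma$ lies on exactly four components.
\end{defi}

Given a $4$-arrangement, let $\pi:Y\to A$ be the blow-up of $\Sigma$. We write
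$R=\sum_{p\in\Sigma}R_p$ for the exceptional divisor and $D$ for the strict transform of $C$, and we put
\[
V=Y\setminus D.
\]
The next lemma is a special case of Holzapfel's proportionality criterion \cite{Ho2}.

\begin{lemm}\label{lem:V}
$V$ is a complex hyperbolic surface with $e(V)=|\Sigma|$.
\end{lemm}

\begin{proof}
The divisor $D$ is a disjoint union of smooth elliptic curves, so $e(V)=e(Y)=|\Sigma|$.
Since two of its components meet, $C$ is ample. From $K_Y=R$ and $D=\pi^*C-4R$ we get
\begin{equation}\label{eq:KD}
4(K_Y+D)=\pi^*C+3D.
\end{equation}
The class $K_Y+D$ has degree $0$ on the components of $D$ by adjunction, degree $3$ on each $R_p$, and
positive degree on every other irreducible curve by \eqref{eq:KD}. Finally
\[
(K_Y+D)^2=(K_Y+D).R=3|\Sigma|>0,
\]
so Theorem \ref{thm:unif} applies.
\end{proof}

\subsection{Fixed points on the boundary}

Let $g$ be an automorphism of $A$ with $g(C)=C$. We call $g$ \emph{admissible} if one of the following holds:
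\begin{enumerate}
\item[(i)] Every fixed point of $g$ is a smooth point of $C$. (This includes the case without fixed points.)
\item[(ii)] We have $A=E\times E'$ and $g(z,w)=(z,c-w)$ for some $c\in E'$. The fixed curves of $g$ are components
of $C$, and so is $\{z\}\times E'$ for every fixed point $(z,w)\in\Sigma$.
\end{enumerate}

\begin{lemm}\label{lem:free}
Let $G$ be a finite group of automorphisms of $A$ preserving $C$ whose non-trivial elements are admissible.
Then $G$ acts freely on $V$, and $U=V/G$ is a complex hyperbolic surface. It is birational to $A/G$ and has
$e(U)=|\Sigma|/|G|$.
\end{lemm}

\begin{proof}
The action of $G$ lifts to $Y$ and preserves $D$. Let $g\neq 1$. In case (i), $g$ fixes no point of $\Sigma$,
so all its fixed points on $Y$ lie on $D$. In case (ii), the fixed points outside $R$ again lie on $D$.
If $p\in\Sigma$ is fixed, then $g$ acts on the tangent space at $p$ with eigenvalues $1$ and $-1$.
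Hence it has exactly two fixed points on $R_p$, given by the directions of the factors $E$ and $E'$.
Both are tangent directions of components of $C$, so both points lie on $D$.

Thus $V\to U$ is an unramified covering of degree $|G|$. By Lemma \ref{lem:V}, the universal cover of $U$ is $\BB$,
and the group of deck transformations $\Gamma\subset\PU(2,1)$ contains a lattice with finite index.
It is therefore a lattice, and it is torsion-free because any automorphism of $\BB$ of finite order has a fixed point.

Since $C$ is ample, each of its components meets $\Sigma$. Hence the components of $D$ have negative square and can be
contracted, which gives $V^*$. It follows that $U^*=V^*/G$ is birational to $A/G$.
\end{proof}

\section{Two arrangements of elliptic curves}\label{s:arr}

Both arrangements will be given as periodic systems of affine lines in $\CC^2$. This allows us to vary the
period lattice later on.

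\subsection{Hirzebruch's arrangement}\label{ss:hirz}

Let $\omega=e^{2\pi i/3}$, $\EE=\ZZ[\omega]$ and $\theta=1-\omega$. Following \cite{Hi}, consider the linear forms
\[
\ell_1=z,\qquad \ell_2=w,\qquad \ell_3=z-w,\qquad \ell_4=z-(1+\omega)w
\]
and the lines
\begin{equation}\label{eq:linesE}
\{\ell_j=a\}\qquad (j=1,\dots,4,\ a\in\EE).
\end{equation}
The determinant of any two of the forms is a unit of $\EE$. Hence the intersection points of the lines are
exactly the points of $\EE^2$, and each of them lies on four lines. For any subgroup $T\subset\EE^2$ of finite index,
we thus obtain a $4$-arrangement on $\CC^2/T$ with
\[
|\Sigma|=[\EE^2:T].
\]
The system \eqref{eq:linesE} is preserved by translations in $\EE^2$ and by multiplication by units of $\EE$.

\begin{lemm}\label{lem:E}
Let $\lambda=(a,b)\in\EE^2$.
\begin{enumerate}
\item[(a)] If $\lambda\notin\theta\EE^2$, then $\lambda/\theta$ lies on exactly one of the lines \eqref{eq:linesE}.
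\item[(b)] If $a-\omega b\notin 2\EE$, then $\lambda/2$ lies on exactly one of the lines \eqref{eq:linesE}.
\end{enumerate}
\end{lemm}

\begin{proof}
We have to show that $\ell_j(\lambda)$ vanishes modulo $\theta$ (resp.\ modulo $2$) for exactly one $j$.

Over $\EE/\theta\EE=\FF_3$ the forms become $z$, $w$, $z-w$, $z+w$. Their kernels are the four one-dimensional
subspaces of $\FF_3^2$, which gives (a).

Over $\EE/2\EE=\FF_4$ they become $z$, $w$, $z-w$, $z-\omega^2w$. Their kernels are four of the five one-dimensional
subspaces of $\FF_4^2$, the fifth being the kernel of $z-\omega w$. This gives (b).
\end{proof}

\subsection{Holzapfel's arrangement}\label{ss:holz}

Let $\GG=\ZZ[i]$ and $m=(1+i)/2$, and put
\[
M=m\GG=\{0,m\}+\GG,\qquad N=\tfrac12+M=\{\tfrac12,\tfrac i2\}+\GG .
\]
Then $\frac12\GG$ is the disjoint union of $M$ and $N$. Multiplication by $i$ fixes both elements of $M/\GG$ and
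interchanges the two elements of $N/\GG$. Following \cite{Ho2}, consider the lines
\begin{equation}\label{eq:linesG}
\{z-i^jw=a\}\ \ (j\in\ZZ/4\ZZ,\ a\in\GG),\qquad \{z=c\},\ \ \{w=c\}\ \ (c\in N).
\end{equation}
We refer to them as oblique, vertical and horizontal, respectively.

\begin{lemm}\label{lem:G}
\begin{enumerate}
\item[(a)] The intersection points of the lines \eqref{eq:linesG} are the points of $N\times N$ and the points
$(z,w)\in M\times M$ with $z-w\in\GG$. Each of them lies on exactly four lines.
\item[(b)] If $2z,2w\in m+\GG$, then $(z,w)$ lies on exactly one line.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) A point of $N\times N$ lies on one vertical, one horizontal and two oblique lines. A point of $M\times M$ with
$z-w\in\GG$ lies on four oblique lines and on no other.

Conversely, on an oblique line we have $z\in N$ if and only if $w\in N$. So every intersection point on a vertical or horizontal
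line belongs to $N\times N$. At a point of two oblique lines, $(i^j-i^l)w\in\GG$ for some $j\neq l$. As $i^j-i^l$
divides $2$, this gives $w\in M\cup N$. If $w\in N$, then $z\in N$. If $w\in M$, then $z\equiv i^jw\equiv w$ modulo $\GG$.

(b) Modulo $\GG$, both $z$ and $w$ are among the four numbers $(\pm1\pm i)/4$. These lie outside $N$, and the powers of $i$
permute them simply transitively.
\end{proof}

There are six intersection points modulo $\GG^2$. For any subgroup $T\subset\GG^2$ of finite index, we therefore obtain a
$4$-arrangement on $\CC^2/T$ with
\[
|\Sigma|=6\,[\GG^2:T].
\]
The system \eqref{eq:linesG} is preserved by translations in $\GG^2$ and by changing the sign of either coordinate.
It is also preserved by the translation by $(m,m)$, since $N+m=N$ and $(1-i^j)m\in\GG$ for all $j$.

\section{The quotient surfaces}\label{s:quot}

\subsection{Quotients of Hirzebruch's arrangement}

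\begin{prop}\label{prop:rat}
Let $0\neq\nu\in\EE$. There is a rational complex hyperbolic surface with Euler number $|\nu|^2$.
\end{prop}

\begin{proof}
Put $T=\theta\EE\oplus\nu\EE$ and $A=\CC^2/T$, so that $|\Sigma|=3|\nu|^2$. The map
\[
g(z,w)=(\omega z+1,\ \omega w)
\]
induces an automorphism of $A$ of order $3$ which preserves the arrangement. A vector $v$ represents a fixed point
if and only if $\theta v\in(1,0)+T$. In this case the first coordinate of $\theta v$ is congruent to $1$ modulo $\theta$.
By Lemma \ref{lem:E}\,(a), $g$ is admissible, and so is $g^2$, which has the same fixed points.

By Lemma \ref{lem:free}, it remains to see that a resolution $S$ of $A/\langle g\rangle$ is rational.
A holomorphic $1$-form or bicanonical form on $S$ pulls back to a $g$-invariant form on the complement of a finite set
in $A$, which extends to all of $A$. However, $g$ multiplies each of $dz$, $dw$ and $(dz\wedge dw)^{\otimes2}$ by $\omega$.
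Hence $q(S)=P_2(S)=0$, and $S$ is rational by Castelnuovo's criterion \cite{BHPV}.
\end{proof}

\begin{prop}\label{prop:K3}
For every $n\geq1$, there is a complex hyperbolic surface with Euler number $n$ which is birational to a K3 surface.
\end{prop}

\begin{proof}
Consider the homomorphism
\[
\varphi:\EE^2\to\FF_2,\qquad (a,b)\mapsto\Tr_{\FF_4/\FF_2}(a-\omega b \bmod 2).
\]
The vector $\lambda_0=(\omega,0)$ has $\varphi(\lambda_0)=1$. Choose a subgroup $T\subset\ker\varphi$ of index $n$, so that
$|\Sigma|=2n$ on $A=\CC^2/T$. The involution $g(v)=\lambda_0-v$ preserves the arrangement. At a fixed point we have
$2v\in\lambda_0+T$, hence $\varphi(2v)=1$. So $g$ is admissible by Lemma \ref{lem:E}\,(b). As $A/\langle g\rangle$ is a
Kummer surface, the claim follows from Lemma \ref{lem:free}.
\end{proof}

\subsection{Quotients of Holzapfel's arrangement}

For $k\geq 1$, the subgroup $L_k=\ZZ(1+i)+\ZZ k$ has index $k$ in $\GG$. We put
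\[
E_k=\CC/L_k,\qquad E'=\CC/(1+i)\GG,\qquad A_k=E_k\times E'.
\]
The arrangement of \S\ref{ss:holz} has $12k$ singular points on $A_k$. Note that $m$ has order exactly $2$ on both $E_k$ and $E'$,
and that $1$ has order exactly $2$ on $E'$. Hence the following maps are involutions of $A_k$:
\begin{gather*}
\rho(z,w)=(z,\ 1-w),\qquad \alpha(z,w)=(m-z,\ w+m),\qquad \tau(z,w)=(z+m,\ w+m),\\
\beta(z,w)=(z+m,\ m-w),\qquad \gamma(z,w)=(-z,\ w+1).
\end{gather*}
They are composed of the symmetries listed in \S\ref{ss:holz}, so they preserve the arrangement. On an elliptic curve,
a translation of order $2$ commutes with every map $x\mapsto c-x$. Therefore each of the groups
\[
G_1=\langle\rho,\alpha\rangle,\qquad G_2=\langle\beta,\gamma\rangle,\qquad G_3=\langle\rho,\tau\rangle
\]
is isomorphic to $(\ZZ/2\ZZ)^2$.

\begin{lemm}\label{lem:adm}
All non-trivial elements of $G_1$, $G_2$ and $G_3$ are admissible.
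\end{lemm}

\begin{proof}
Each of $\alpha,\tau,\beta,\gamma$ and $\rho\tau$ acts on one of the factors as a non-trivial translation, so it has no fixed points.
Next we have
\[
\rho\alpha(z,w)=(m-z,\ 1-m-w),\qquad \beta\gamma(z,w)=(m-z,\ m-1-w).
\]
The fixed points of these two maps satisfy $2z,2w\in m+\GG$, so condition (i) holds by Lemma \ref{lem:G}\,(b).

Finally, the fixed locus of $\rho$ is given by $2w\in1+(1+i)\GG$, that is, by $w\in N$. It thus consists of the horizontal
curves of the arrangement. By Lemma \ref{lem:G}\,(a), any point of $\Sigma$ on such a curve also lies on a vertical one.
Hence $\rho$ satisfies condition (ii).
\end{proof}

By Lemma \ref{lem:free}, the group $G_j$ yields a complex hyperbolic surface $U_{j,k}$ which is birational to $A_k/G_j$ and has
\[
e(U_{j,k})=3k.
\]

\begin{prop}\label{prop:gauss}
The surface $U_{1,k}$ is rational, $U_{2,k}$ is birational to an Enriques surface, and $U_{3,k}$ is birational to a
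ruled surface over an elliptic curve.
\end{prop}

\begin{proof}
We have $A_k/\langle\rho\rangle=E_k\times\PP^1$, and both $\alpha$ and $\tau$ act non-trivially on the first factor. Hence
the first projection induces fibrations
\[
A_k/G_1\to E_k/\langle z\mapsto m-z\rangle\cong\PP^1,\qquad A_k/G_3\to E_k/\langle z\mapsto z+m\rangle
\]
with general fibre $\PP^1$. The second base is an elliptic curve. The claims on $U_{1,k}$ and $U_{3,k}$ thus follow from the
Noether--Enriques theorem.

For $G_2$ we recover Lieberman's construction of Enriques surfaces (cf.\ \cite{MN}). Namely, $A_k/\langle\beta\gamma\rangle$ is a
Kummer surface. As neither $\beta$ nor $\gamma$ has a fixed point on $A_k$, the involution which they induce on this surface
has no fixed points. It lifts to a free involution of the minimal resolution, a K3 surface. The quotient is an Enriques surface birational to $A_k/G_2$.
\end{proof}

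\subsection{Proof of Theorem \ref{thm1}}

The positive integers $a^2+ab+b^2$ are the norms of the non-zero elements of $\EE$. So the theorem is the combination of
Propositions \ref{prop:rat}, \ref{prop:K3} and \ref{prop:gauss}. \qed

\subsection{Proof of Theorem \ref{thm0}}

Four classes are covered by Theorem \ref{thm1}. We recall examples for the other four. Compact ball quotients are of general type.
The surfaces of Lemma \ref{lem:V} are birational to abelian surfaces, and Lemma \ref{lem:free} applied to $\langle\alpha\rangle$
gives a surface birational to the bielliptic surface $A_k/\langle\alpha\rangle$.

For the properly elliptic case, let $X$ be the elliptic modular surface of level $6$ \cite{Sh}. It is fibred over a curve of genus one
with twelve singular fibres, all of type $I_6$. Thus $e(X)=72$, and $K_X$ is numerically equivalent to six fibres.
The $36$ torsion sections are disjoint elliptic curves, and their union $D$ meets every fibre component. Hence $K_X+D$ has degree zero
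on the components of $D$ and positive degree on all other irreducible curves. Since
\[
(K_X+D)^2=K_X.D=216=3\cdot72,
\]
Theorem \ref{thm:unif} applies to $X\setminus D$.

It remains to prove the last statement. Let $U$ be a complex hyperbolic surface and $X\to U^*$ a resolution of the cusps. Suppose that $X$ is birationally
ruled over a curve $B$ of genus at least two. The Albanese map then gives a morphism $X\to B$ with general fibre $\PP^1$.
By \S\ref{ss:comp}, $U$ has a compactification which is a finite quotient of a smooth toroidal compactification. This has only
quotient singularities, and its boundary curves are images of elliptic curves. Therefore all components of $X\setminus U$ have geometric genus at most one,
and they are contracted to points of $B$. Thus a general fibre lies in $U$. It lifts to a non-constant
holomorphic map $\PP^1\to\BB$, which is absurd. \qed

\begin{cor}
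There is an infinite tower of finite unramified coverings of complex hyperbolic surfaces all of whose members are rational.
The same holds for surfaces birational to Enriques surfaces.
\end{cor}

\begin{proof}
The isogeny $A_{2k}\to A_k$ is compatible with the arrangements and with the groups $G_j$. So it induces an unramified
double covering $U_{j,2k}\to U_{j,k}$.
\end{proof}

\section{Cusps}\label{s:cusps}

\subsection{Explicit examples}\label{ss:explicit}

In the situation of Lemma \ref{lem:free}, the cusps of $U$ correspond to the $G$-orbits of components of $C$. We describe the
boundary of $U$ in the minimal resolution $X$ of $Y/G$ in two cases.

\begin{examp}
Take $\nu=1$ in Proposition \ref{prop:rat}, so that $e(U)=1$ and $|\Sigma|=3$. The lines $\{\ell_1=a\}$ give three curves on $A$,
each through one point of $\Sigma$, and $g$ permutes them cyclically. For $j=2,3,4$, the lines $\{\ell_j=a\}$ give a single curve. It passes through
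all of $\Sigma$ and through three of the nine fixed points of $g$. Each fixed point yields a $(-3)$-curve on $X$.

Hence $U$ has four cusps. One corresponds to an elliptic curve of square $-1$. Each of the other three corresponds to a smooth
rational curve of square $-3/3-3\cdot\frac13=-2$ with three $(-3)$-curves attached. The rational surface $X$ has $e(X)=1+3\cdot5=16$,
so its Picard number is $14$.
\end{examp}

\begin{examp}
Consider $U=U_{2,1}$, with $e(U)=3$. Here $|\Sigma|=12$, and $X$ is an Enriques surface blown up in three points.
The arrangement on $A_1$ consists of
\begin{itemize}
\item four oblique curves, each through eight points of $\Sigma$, forming two orbits with stabiliser $\langle\beta\gamma\rangle$;
\item two vertical curves, each through four points of $\Sigma$, forming one orbit with stabiliser $\langle\gamma\rangle$;
\item four horizontal curves, each through two points of $\Sigma$, forming one orbit.
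\end{itemize}
So $U$ has four cusps as well. Two of them correspond to elliptic curves of square $-2$. Every oblique curve contains four fixed points of
$\beta\gamma$. Hence each of the other two cusps corresponds to a smooth rational curve of square $-8/2-4\cdot\frac12=-6$ with four $(-2)$-curves attached.
As a check, $e(X)=3+2\cdot6=15$.
\end{examp}

\subsection{Unipotent cusps}

We end with two restrictions in the case of smooth toroidal compactifications. The first shows that non-unipotent cusps cannot
be avoided at the volumes of the above examples.

\begin{prop}\label{prop:13}
Let $U$ be a complex hyperbolic surface with unipotent cusps which is rational or birational to an Enriques surface. Then $e(U)\geq13$.
\end{prop}

\begin{proof}
Let $(X,D)$ be the smooth toroidal compactification. Then $e(X)=e(U)$, so $K_X^2=12-e(U)$ by Noether's formula. Adjunction and \eqref{eq:prop} give
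\begin{equation}\label{eq:pos}
K_X.(K_X+D)=(K_X+D)^2>0.
\end{equation}
Suppose that $K_X^2\geq0$. In the Enriques case $X$ is then minimal, so $K_X$ is numerically trivial. In the rational case $-K_X$ is effective
by Riemann--Roch. Since $K_X+D$ is nef, both contradict \eqref{eq:pos}.
\end{proof}

The second restriction concerns the Eisenstein--Picard modular group $\Gamma_{\EE}=\PU(2,1;\EE)$. We use the classical description of its principal
congruence subgroup $\Gamma(\theta)$, which goes back to Picard (see \cite{Ho1}):
\begin{itemize}
\item the Baily--Borel compactification of $\BB/\Gamma(\theta)$ is $\PP^2$, with four cusps in general position;
\item the map $\BB\to\PP^2$ is ramified with index $3$ over the six lines joining the cusps;
\item the group $\Gamma_{\EE}/\Gamma(\theta)\cong S_4$ acts linearly on $\PP^2$, permuting the cusps.
\end{itemize}

\begin{prop}\label{prop:picard}
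Let $\Gamma\subset\Gamma_{\EE}$ be a torsion-free subgroup of finite index such that $\BB/\Gamma$ has unipotent cusps. Then the smooth toroidal
compactification $X$ has infinite fundamental group. In particular, it is neither rational nor birational to an Enriques or K3 surface.
\end{prop}

\begin{proof}
The pencil of conics through the four cusps defines a holomorphic map $f:\BB\to\PP^1$. Its three singular members consist of the six lines,
so the corresponding fibres of $f$ have multiplicity $3$ along every component. Let $u:\CC\to\PP^1$ be the Galois covering ramified with index $3$
exactly over these three points. Then the normalisation of $\BB\times_{\PP^1}\CC$ is an unramified covering of $\BB$. Hence $f=u\circ F$ for a non-constant
holomorphic function $F:\BB\to\CC$.

The group $S_4$ acts on the pencil through $S_3$. The lifts of $S_3$ under $u$ form a discrete group $W$ of orientation-preserving isometries of $\CC$,
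the triangle group of type $(2,3,6)$. We obtain a homomorphism
\[
h:\Gamma\to W\quad\text{with}\quad F\circ\delta=h(\delta)\circ F\quad(\delta\in\Gamma).
\]

Let $\Pi\subset\Gamma$ be the stabiliser of a cusp. We claim that $h(\Pi)$ is infinite. Otherwise $F$ descends to the quotient of a horoball by a
subgroup of finite index in $\Pi$. This quotient is a punctured neighbourhood of a normal surface singularity, over which $F$ extends. So $f$ has a limit at the cusp.
This is impossible, because the cusps are the base points of the pencil.

Now let $c$ generate the centre of $\Pi$. A non-trivial rotation has finite centraliser in $W$, so $h(c)$ is a translation by the claim.
Suppose that $h(c)\neq1$. Then $h(\Pi)$ consists of translations, so it is abelian. But some positive power of $c$ is a commutator in $\Pi$.
Thus $h(c)$ has finite order, a contradiction.

Hence $h$ kills the loops around all boundary components of $X$. It therefore factors through $\pi_1(X)$, and its image is infinite.
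\end{proof}

\end{document}
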